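\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{vdef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hs}{H_{\mathrm{std}}}
\newcommand{\Hn}{H_{\mathrm{naive}}}
\DeclareMathOperator{\im}{im}

\title{Courant Algebroids: Cohomology via an Acyclic Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show, with a single homotopy operator, that a complement to the kernel of
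the anchor of a regular Courant algebroid generates an acyclic differential
ideal in the standard complex. Dividing by this ideal proves the
Sti\'enon--Xu conjecture and computes the cohomology of every Courant
algebroid with split base from the naive complex and a transgression cocycle.
The closed formula of Ginot and Gr\"utzmann for this cohomology turns out to be
false as stated. We prove it under the condition that their argument tacitly
uses. Finally we give a counterexample, and show that no formula involving only
the naive cohomology and the transgression homomorphism holds in general.
\end{abstract}

\section{Introduction}

Courant algebroids were defined by Liu, Weinstein and Xu \cite{LWX} in 1997,
as an abstraction of the bracket with which Courant \cite{Cou} had studied Dirac
manifolds. Roytenberg \cite{Roy} attached to each Courant algebroid $E\to M$ a
differential graded algebra $(A,Q)$, whose cohomology is the standard
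cohomology $\Hs(E)$. Sti\'enon and Xu \cite{SX} found a much smaller complex,
built from the kernel of the anchor $\rho$. They conjectured that its
cohomology $\Hn(E)$ equals $\Hs(E)$ when $\rho$ is onto.

Ginot and Gr\"utzmann \cite{GG} proved the conjecture by computing the sheets
of a spectral sequence in adapted coordinates. For a split base $M=L\times N$
they also obtained a transgression homomorphism $T_3\colon\X(N)\to\Hn^3(E)$.
Their main theorem, which is also the main cohomological theorem of
Gr\"utzmann's thesis \cite[Theorem 3.17]{Gr}, states that
\begin{equation}\label{eq:GG}
 \Hs^n(E)\;\cong\;\bigoplus_{p+2k=n}
 \bigl(\Hn(E)/(T_3)\bigr)^p\otimes S^k(\ker T_3).
\end{equation}
Here $(T_3)$ is the ideal generated by the image of $T_3$, and tensor and
symmetric products are over $C^\infty(N)$.

Later Cai \cite{Cai} extended the transitive case to Courant--Dorfman algebras.
The work closest to ours is that of Cai, Chen and Xiang \cite{CCX}, who
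constructed a minimal model of $(A,Q)$ for every regular $E$ and applied it to
split bases. They choose a dissection of $E$, contract a subalgebra of $A$ onto
the naive complex, and then extend this contraction to all of $A$.

\medskip
We obtain the model as a quotient of $A$ by an acyclic ideal. The proof takes
three paragraphs. It uses only that $Q$ is a derivation of square zero whose
linear part is the anchor, and needs no spectral sequence, dissection, adapted
coordinates or homotopy transfer. The model itself is due to \cite{CCX}. The
idea of a homotopy whose commutator with $Q$ counts the superfluous generators
is also old. It underlies Sullivan's contractible algebras \cite{Sul}, the
removal of trivial pairs in BRST cohomology \cite{DB}, and Roytenberg's
treatment of $TM\oplus T^*M$ \cite[Section 5]{Roy}. What shortens the proof
here is that the commutator never has to be computed. It is enough that it
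counts to leading order, like the Euler-like vector fields of \cite{BBLM}.

\emph{We do not prove \eqref{eq:GG} in its stated generality, because it is
false.} For $L=\mathbb T^3$, $N=\R$ and $n=3$, its right side can vanish while
its left side does not (Example~\ref{ex:torus}). In its place we prove the
following.
\begin{itemize}
\item The Sti\'enon--Xu conjecture, in full (Corollary~\ref{c:trans}).
\item A corrected theorem for every Courant algebroid with split base, in which
$T_3$ is replaced by a cocycle representing it (Theorem~\ref{t:split}). Passing
to cochains cannot be avoided, since $\Hn(E)$ and $T_3$ do not determine
$\Hs(E)$ (Example~\ref{ex:massey}).
\item Formula \eqref{eq:GG} itself, whenever the fourth sheet of the spectral
sequence is what \cite{GG,Gr} assert it to be (Theorem~\ref{t:formula}).
\end{itemize}

Section~\ref{s:basic} recalls the two complexes. Section~\ref{s:comp} contains
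the proofs. Section~\ref{s:ex} gives the counterexamples, which are generalized
exact Courant algebroids.

\section{Basic notions}\label{s:basic}

\subsection{Courant algebroids and the derived bracket}

\begin{vdef}
A \emph{Courant algebroid} consists of a vector bundle $E\to M$, a
nondegenerate symmetric form $\langle.,.\rangle$ on $E$, a bundle map
$\rho\colon E\to TM$ and an $\R$-bilinear operation $\diamond$ on $\Gamma(E)$,
such that for all sections $\phi,\psi,\chi$ and functions $f$
\begin{align*}
 \phi\diamond(\psi\diamond\chi)
   &=(\phi\diamond\psi)\diamond\chi+\psi\diamond(\phi\diamond\chi),
 &\phi\diamond f\psi&=\rho(\phi)[f]\,\psi+f\,\phi\diamond\psi,\\
 \phi\diamond\phi&=\tfrac12\rho^*\ud\langle\phi,\phi\rangle,
 &\rho(\phi)\langle\psi,\psi\rangle&=2\langle\phi\diamond\psi,\psi\rangle .
\end{align*}
It is \emph{regular} if $\rho$ has constant rank, and \emph{transitive} if
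$\rho$ is onto.
\end{vdef}

We recall the construction of the standard complex \cite{Roy}, in the form
given in \cite[Section 2]{CCX}. A metric connection $\nabla$ on $E$ identifies
the functions on the minimal symplectic realization of $E[1]$ with the graded
commutative algebra
\[
 A=\Gamma(\Lambda E\otimes S\,TM),\qquad \deg E=1,\quad\deg TM=2 .
\]
It carries a Poisson bracket of degree $-2$ with
$\{\phi,\psi\}=\langle\phi,\psi\rangle$, $\{X,f\}=X[f]$ and
$\{X,\psi\}=\nabla_X\psi$ for $X\in\X(M)$. The Courant structure corresponds to
an element $H\in A^3$ with $\{H,H\}=0$. The operator $Q=\{H,.\}$ is a
derivation of the product and of the bracket, and
\begin{equation}\label{eq:derived}
 Q^2=0,\qquad \{Q\psi,f\}=\rho(\psi)[f],\qquad
 \{Q\phi,\psi\}=\phi\diamond\psi .
\end{equation}
By definition $\Hs(E)=H(A,Q)$. Since $A^2=\Gamma(\Lambda^2E)\oplus\X(M)$, the
middle identity says that
\begin{equation}\label{eq:linear}
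 Q\psi-\rho(\psi)\in\Gamma(\Lambda^2E)\qquad\text{for }\psi\in\Gamma(E).
\end{equation}
We write $c_f=\{.,f\}$. This is the derivation of $A$ that contracts the factor
$S\,TM$ with $\ud f$.

\subsection{Naive cohomology}

From now on $E$ is regular. Put $K=\ker\rho$, $D=\im\rho$ and
$\Omega=\Gamma(\Lambda K)\subset A$. The following lemma of Sti\'enon and Xu
\cite{SX} is needed to state the results. We include a proof, using the Cartan
calculus found in \cite{CM}.

\begin{lemma}
The subalgebra $\Omega$ is stable under $Q$, and $\ud:=Q|_\Omega$ is given by
the Cartan formula
\begin{align*}
 \ud\alpha(\psi_0,\dots,\psi_n)={}&\sum_i(-1)^i\rho(\psi_i)
   \bigl[\alpha(\dots,\widehat{\psi_i},\dots)\bigr]\\
 &+\sum_{i<j}(-1)^{i+j}\alpha(\psi_i\diamond\psi_j,\dots,
   \widehat{\psi_i},\dots,\widehat{\psi_j},\dots).
\end{align*}
\end{lemma}

\begin{proof}
Applying $Q$ to $\{f,\psi\}=0$ gives $Qf=\rho^*\ud f$, and these sections span
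$K^\perp$. The common kernel of the $c_f$ is $\Gamma(\Lambda E)$, on which
$\iota_\psi=\{\psi,.\}$ is contraction with $\psi$. So $\Omega$ consists of the
elements that Poisson commute with all $f$ and all $Qf$. Hence it is
$Q$-stable.

By \eqref{eq:derived}, the operator
$\Lie_\psi=Q\iota_\psi+\iota_\psi Q=\{Q\psi,.\}$ acts on functions as
$\rho(\psi)$, and $[\Lie_\phi,\iota_\psi]=\iota_{\phi\diamond\psi}$. Moving $Q$,
and then each $\Lie_{\psi_i}$, to the left in
$\iota_{\psi_n}\cdots\iota_{\psi_0}Q\alpha$ gives the formula.
\end{proof}

\begin{vdef}
The \emph{naive cohomology} of $E$ is $\Hn(E)=H(\Omega,\ud)$.
\end{vdef}

\section{Computation of the cohomology}\label{s:comp}

\subsection{An acyclic ideal}

Choose any complementary subbundles
\[
 E=K\oplus F,\qquad TM=D\oplus B ,
\]
so that $\rho\colon F\to D$ is an isomorphism. Let $J\subset A$ be the ideal
generated by all $e$ and $Qe$ with $e\in\Gamma(F)$. It is stable under $Q$.

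\begin{prop}\label{p:main}
The complex $(J,Q)$ is acyclic, and the projection $\pi\colon A\to A/J$ maps the
subalgebra $\M=\Gamma(\Lambda K\otimes SB)$ isomorphically onto $A/J$.
\end{prop}

\begin{proof}
Let $\sigma\colon TM\to F$ be $(\rho|_F)^{-1}$ on $D$ and zero on $B$. Let $h$
be the $C^\infty(M)$-linear derivation of $A$ of degree $-1$ with
\[
 h\psi=0\quad(\psi\in\Gamma(E)),\qquad hX=\sigma(X)\quad(X\in\X(M)).
\]
Then $\nu=Qh+hQ$ is a derivation of degree $0$ that commutes with $Q$. Since
$h(A)\subset J$, we have $\nu(A)\subset J$. For $e\in\Gamma(F)$, relation
\eqref{eq:linear} gives $\nu e=\sigma\rho(e)=e$, and therefore $\nu Qe=Qe$.

Thus $\nu$ fixes the generators of $J$. If $u_1,\dots,u_k$ are such generators
and $a\in A$, then
\[
 (\nu-k)(a\,u_1\cdots u_k)=\nu(a)\,u_1\cdots u_k .
\]
So $\nu-k$ maps the power $J^k$ into $J^{k+1}$. As $J^{n+1}$ is zero in degree
$n$, the operator $(\nu-1)\cdots(\nu-n)$ kills the degree $n$ part of $J$. Hence
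$\nu$ is invertible on $J$. If $z\in J$ is a cocycle, so is $w=\nu^{-1}z$, and
$z=Q(hw)$ with $hw\in J$. This proves the first claim.

For the second, divide $A$ first by the ideal generated by $\Gamma(F)$. This
leaves $\M\otimes_{C^\infty(M)}\Gamma(SD)$. By \eqref{eq:linear}, the image of
$Qe$ in it is $\rho(e)+r(e)$ with $r(e)\in\Gamma(\Lambda^2K)$. The map $r$ is
$C^\infty(M)$-linear, because $Q(fe)=fQe+(Qf)e$ and $e$ has been set to zero. So
$\rho(e)\mapsto\rho(e)-r(e)$ defines an automorphism of $\M$-algebras. It
carries the ideal generated by the $Qe$ to the ideal generated by $\Gamma(D)$,
and the quotient by the latter is $\M$.
\end{proof}

We identify $A/J$ with $\M$ and write $\bar Q$ for the induced differential. By
the proposition, $\pi$ induces an isomorphism of graded algebras
\begin{equation}\label{eq:model}
 \Hs(E)\cong H(\M,\bar Q).
\end{equation}
Moreover $\pi$ is the identity on $\Omega$, so $\bar Q|_\Omega=\ud$.

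\begin{cor}[The Sti\'enon--Xu conjecture]\label{c:trans}
If $E$ is transitive, the inclusion $\Omega\subset A$ induces an isomorphism
$\Hn(E)\cong\Hs(E)$.
\end{cor}

\begin{proof}
Here $B=0$ and $\M=\Omega$. So the inclusion is a right inverse of the
quasi-isomorphism $\pi$.
\end{proof}

\begin{rem}
Since $\nu(A)\subset J$ and $\nu|_J$ is invertible, $A=\ker\nu\oplus J$. So
$(\M,\bar Q)$ is also isomorphic to the differential graded subalgebra
$\ker\nu$ of $A$.
\end{rem}

\subsection{Courant algebroids with split base}

\begin{vdef}
A Courant algebroid has \emph{split base} if $M=L\times N$ and its leaves are
the submanifolds $L\times\{y\}$. That is, $L$ is connected and $D=TL\times N$.
\end{vdef}

In this case we take $B=L\times TN$, and put
\[
 R=C^\infty(N),\qquad S=S_R\,\X(N)=\Gamma(S\,TN).
\]
Tensor products of modules are over $R$ unless marked otherwise. Then
$\M=\Omega\otimes S$.

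In \cite{GG,Gr} the transgression $T_3$ is the differential
$E_3^{0,2}\to E_3^{3,0}$ for the filtration of $A$ by the powers of the ideal
$I$ generated by $\Gamma(K)$. Since $I^3\cap A^3=\Omega^3$, this amounts to the
following description, which we take as the definition:
\begin{equation}\label{eq:T3}
 T_3(X)=[QP],\quad\text{where }
 P\in X+\Gamma(D)+\Gamma(\Lambda^2E)\text{ and }QP\in\Omega^3 .
\end{equation}
The next proof shows again that such a $P$ exists for every $X\in\X(N)$, and
that $[QP]\in\Hn^3(E)$ does not depend on it.

\begin{thm}\label{t:split}
Let $E$ have split base. There is an $R$-linear map
$\tau\colon\X(N)\to\Omega^3$ with $\ud\tau(X)=0$ and $[\tau(X)]=T_3(X)$, and an
isomorphism of graded algebras
\[
 \Hs(E)\cong H(\Omega\otimes S,\ \ud+\tau).
\]
Here $\ud$ acts on the first factor, and $\tau$ is extended to a derivation
that vanishes on $\Omega$.
\end{thm}

\begin{proof}
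Let $g\in R$. Then $Qg=0$, so $c_g$ commutes with $Q$. It kills $\Gamma(F)$,
hence all generators of $J$. It therefore descends to $\M$, where it is
contraction with $\ud g$ and commutes with $\bar Q$.

For $X\in\X(N)$ put $\tau(X)=\bar QX$, an element of
$\M^3=\Omega^3\oplus\Gamma(K\otimes B)$. Since $X[g]\in R$,
\[
 c_g\,\tau(X)=\bar Q\bigl(X[g]\bigr)=0 .
\]
The $\ud g$ span $B^*$ at every point, so $\tau(X)\in\Omega^3$. It is closed
because $\bar Q^2=0$, and $R$-linear in $X$ because $\bar QR=0$. The derivations
$\bar Q$ and $\ud+\tau$ agree on generators, so \eqref{eq:model} is the required
isomorphism.

It remains to compare $\tau$ with \eqref{eq:T3}. The cocycle $QX-\tau(X)$ lies
in $J$, so it equals $Qj$ for some $j\in J$ of degree $2$. By \eqref{eq:linear},
$j\in\Gamma(D)+\Gamma(\Lambda^2E)$, so $P=X-j$ is as in \eqref{eq:T3}.
Conversely, any $P$ as in \eqref{eq:T3} has $\pi P=X+\beta$ with
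$\beta\in\Omega^2$. Hence $QP=\pi QP=\tau(X)+\ud\beta$.
\end{proof}

We turn to formula \eqref{eq:GG}. Write $\cH=\Hn(E)$. Let $\delta$ be the
derivation of $\cH\otimes S$ that vanishes on $\cH$ and equals $T_3$ on $\X(N)$.
If $X_1,\dots,X_k\in\ker T_3$, then $aX_1\cdots X_k$ is $\delta$-closed for
$a\in\cH$, and $\delta$-exact for $a\in(T_3)$. This gives a natural map
\[
 \kappa\colon\ \cH/(T_3)\otimes S_R(\ker T_3)\longrightarrow
 H(\cH\otimes S,\delta).
\]
Its source is the right side of \eqref{eq:GG}. Its target is the fourth sheet
of the spectral sequence of \cite{GG,Gr}. The proof of
\cite[Theorem 3.17]{Gr} identifies the two on the grounds that $S$ is free.
That step fails in general, and we make it a hypothesis.

\begin{thm}\label{t:formula}
If $\kappa$ is onto in degree $n-1$ and bijective in degree $n$, then
\eqref{eq:GG} holds in degree $n$, as an isomorphism of vector spaces.
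\end{thm}

\begin{proof}
Say that $\Omega\otimes S^k$ has weight $k$, and write $z_k$ for the weight $k$
component of $z\in\M$. The operator $\ud$ preserves the weight and $\tau$ lowers
it by one. Each $S^k$ is a projective $R$-module, so
$H(\M,\ud)=\cH\otimes S$, and $\tau$ induces $\delta$. Below, square brackets
denote $\ud$-classes and ``cocycle'' refers to $\bar Q=\ud+\tau$.

A cocycle $z$ of weight $\le k$ has a $\delta$-closed leading class $[z_k]$.
\emph{In degrees $n-1$ and $n$, every $\delta$-closed class of weight $k$ arises
in this way.} Since $\kappa$ is onto, it suffices to check this for two kinds of
classes. A class $\delta[u]$ is the leading class of $\bar Qu=\tau u$. A class
$[\alpha]X_1\cdots X_k$ with $\tau(X_i)=\ud\beta_i$ is the leading class of
$\alpha\,(X_1-\beta_1)\cdots(X_k-\beta_k)$.

Let $V_k\subset H^n(\M,\bar Q)$ consist of the classes of cocycles of weight
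$\le k$, and let $z$ be such a cocycle. We claim that \emph{the class of $z$
lies in $V_{k-1}$ if and only if $[z_k]$ is $\delta$-exact.} If
$z_k=\tau u+\ud v$ with $\ud u=0$, where $u$ and $v$ have weights $k+1$ and $k$,
then $z-\bar Q(u+v)$ has weight $<k$.

Conversely, let $z-\bar Qu$ have weight $<k$, and choose $u$ of weight $\le m$
with $m\ge k+1$ minimal. Suppose $m>k+1$. Then $\ud u_m=0$ and
$\tau u_m+\ud u_{m-1}=0$, so $[u_m]$ is $\delta$-closed. Hence $u_m=w_m+\ud v$
for a cocycle $w$ of weight $\le m$ and some $v$ of weight $m$. Replacing $u$ by
$u-w-\bar Qv$ lowers $m$, a contradiction. So $m=k+1$ and
$[z_k]=\delta[u_{k+1}]$.

The two statements identify $V_k/V_{k-1}$ with the weight $k$ part of
$H^n(\cH\otimes S,\delta)$. Now sum over $k$, and apply $\kappa^{-1}$ and
Theorem~\ref{t:split}.
\end{proof}

\begin{cor}
Formula \eqref{eq:GG} always holds for $n\le2$. It holds for all $n$ if $T_3=0$.
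More generally, it holds for all $n$ if $\X(N)=\ker T_3\oplus W$ and there is a
graded $R$-module $G$ with $\cH\cong\Lambda_RW\otimes G$ as a module over
$\Lambda_RW$, which acts on $\cH$ through $T_3$.
\end{cor}

\begin{proof}
In degrees $0$, $1$ and $2$, both sides of $\kappa$ are $R$, $\cH^1$ and
$\cH^2\oplus\ker T_3$ respectively. Under the last hypothesis,
\[
 \cH\otimes S\cong(\Lambda_RW\otimes S_RW)\otimes G\otimes S_R(\ker T_3),
\]
and $\delta$ acts on the first factor only. That factor is the Koszul complex
of the projective module $W$, which is $R$-linearly homotopy equivalent to $R$.
As $\cH/(T_3)\cong G$, the map $\kappa$ is bijective.
\end{proof}

\section{Generalized exact Courant algebroids: two counterexamples}\label{s:ex}

Let $L$ be a closed connected manifold with a closed $3$-form $\omega$, and let
$N=\R$ with coordinate $t$. Consider $E=D\oplus D^*$ with the Dorfman bracket
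twisted by the leafwise closed form $t\omega$. These are among the generalized
exact Courant algebroids of \cite[Section 3.3]{Gr}. The symplectic realization
is $T^*[2]T[1]L\times T^*[2]\R$. We fix the sign of the twist by
$H=H_{\ud}-t\omega$, where $H_{\ud}$ is the Hamiltonian lift of the de Rham
differential of $L$.

Here $K=D^*$, so $\Omega$ consists of the forms on $L$ that depend smoothly on
$t$, with the de Rham differential of $L$. The Hodge decomposition on $L$ gives
$\cH=H_{\mathrm{dR}}(L)\otimes_\R R$. Take $\nabla$ pulled back from $L$. Then
the vector field $\partial/\partial t$, viewed in $A^2$, is the momentum $p$
conjugate to $t$, and $Qp=-\{p,H\}=\omega$. Hence
\[
 \M=\Omega[p],\qquad \tau(p)=\omega,\qquad T_3(gp)=g\,[\omega]\quad(g\in R).
\]
The operator $c_t=\partial/\partial p$ commutes with $Q$.

\begin{exam}[Formula \eqref{eq:GG} fails]\label{ex:torus}
Let $L=\mathbb T^3$, with its standard closed $1$-forms
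$\theta_1,\theta_2,\theta_3$, and let $\omega=\theta_1\theta_2\theta_3$. Then
$T_3\colon\X(\R)\to\cH^3$ is bijective. So the right side of \eqref{eq:GG} is
zero for $n=3$, whichever ring the tensor product is taken over.

On the other hand $Q(\theta_1p)=-\theta_1\omega=0$. If $\theta_1p=Qu$, then
applying $c_t$ gives $\theta_1=\ud(c_tu)$. This is impossible, since $\theta_1$
is not exact on $\mathbb T^3$. Therefore $\Hs^3(E)\ne0$. This argument takes
place in $A$ and does not depend on Proposition~\ref{p:main}.
\end{exam}

One might try to repair \eqref{eq:GG} by putting $H(\cH\otimes S,\delta)$ on the
right. The next example excludes this and every similar repair. Behind it is a
Massey product $\langle\omega,\omega,x\rangle$, of the kind known from twisted
de Rham cohomology \cite{AS}.

\begin{exam}[$\cH$ and $T_3$ do not determine $\Hs$]\label{ex:massey}
Let $L_1$ be the pullback of the Hopf bundle $S^7\to S^4$ along a degree one map
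$S^1\times S^3\to S^4$. Let $x$ and $\omega$ be the pullbacks to $L_1$ of volume
forms of $S^1$ and $S^3$. The Euler class is nonzero, so a multiple $y$ of a
suitable global angular form satisfies $\ud y=\omega x$. By the Gysin sequence
\cite{BT}, the exterior algebra $\Lambda(x,\omega,y)$ includes
quasi-isomorphically into the forms on $L_1$. So $H_{\mathrm{dR}}(L_1)$ has the
basis
\[
 1,\quad x,\quad \omega,\quad xy,\quad \omega y,\quad x\omega y,
 \qquad\text{in degrees }0,1,3,4,6,7 .
\]

Let $L_2=(S^1\times S^6)\mathbin{\#}(S^3\times S^4)$, which has the same Betti
numbers. Represent generators of its $H^1$ and $H^3$ by closed forms $x$ and
$\omega$ supported in different summands, so that $x\omega=0$.

In both cohomology rings, the only nonzero products of classes of positive
degree are the Poincar\'e pairings $H^1\times H^6\to H^7$ and
$H^3\times H^4\to H^7$. So there is a ring isomorphism between them matching the
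classes $[\omega]$. The resulting Courant algebroids $E_1$ and $E_2$ therefore
have isomorphic graded $R$-algebras $\cH$, with the same $T_3$.

For $E_2$, the element $xp^2$ is a cocycle. It is not exact, because
$c_t^2(xp^2)=2x$ is not exact. Thus $\Hs^5(E_2)\ne0$.

For $E_1$, the inclusion $\Lambda(x,\omega,y)\otimes_\R R\subset\Omega$ is a
quasi-isomorphism. It remains one after adjoining $p$, by the five lemma and
induction on the weight. In degree $5$ the smaller complex has the $R$-basis
$xp^2$, $yp$, $\omega p$, and
\[
 \bar Q(xp^2)=2\,\omega xp,\qquad \bar Q(yp)=\omega xp-y\omega,\qquad
 \omega p=\tfrac12\bar Q(p^2).
\]
The first two right sides are linearly independent over $R$. So every cocycle of
degree $5$ is an $R$-multiple of $\omega p$, and is exact. By
Theorem~\ref{t:split}, $\Hs^5(E_1)=0$.
\end{exam}

\end{document}
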